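\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rmk}[thm]{Remark}

\allowdisplaybreaks

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{{\tilde q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rank}{\operatorname{rank}}

\title[Arbitrary First Order Sobolev Embeddings]{The Bourgain-Gromov problem for arbitrary first order Sobolev embeddings}
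\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bounded first order Sobolev embedding
\[W^{1,p}(\Omega)\to L^q(\Omega,\mu),\qquad 1\le p<q<\infty,\]
is finitely strictly singular, and that its Bernstein numbers have the exact order $n^{1/q-1/p}$ whenever it is not compact. Nothing is assumed about the domain or the measure. The theorem covers manifolds, graphs, metric spaces and fractional energies, and it remains true when linear subspaces are replaced by symmetric sets of given genus. As consequences, a Sobolev inequality implies a Cwikel-Lieb-Rozenblum inequality for every $p$, and the isoperimetric constant and the volume of a closed manifold bound its volume spectrum from below with the sharp growth rate. We also obtain the Birman-Solomyak bound for approximation numbers from the Sobolev inequality alone.
\end{abstract}

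\maketitle

\section{Introduction and Main results}

Consider a Sobolev embedding which gains integrability,
\begin{equation*}
    \iota:W^{1,p}(\Omega)\to L^q(\Omega,\mu),\qquad 1\le p<q<\infty.
\end{equation*}
It can fail to be compact because $\Omega$ is unbounded, because the boundary or the measure is singular, or because $q$ is critical. Its {\bf ball measure of non-compactness} $\alpha(\iota)$ is then positive, and its approximation and entropy numbers stay away from zero. The {\bf Bernstein numbers} $b_n(\iota)$ may still tend to zero, in which case $\iota$ is called {\bf finitely strictly singular}. These notions are defined in Section~2; see \cite{EdmundsLang} for a survey.

Bourgain and Gromov \cite{BouGro} discovered that $W^{1,1}((0,1)^d)\to L^{\frac d{d-1}}((0,1)^d)$ is finitely strictly singular. Lang and Mihula \cite{LangMihula} found the exact order $b_n\approx n^{-m/d}$ for $W_0^{m,p}(\Omega)\to L^{p^*}(\Omega)$, where $\Omega\subset\R^d$ is bounded and $p^*=\frac{dp}{d-mp}$. They also showed that strict singularity is lost for the smaller Lorentz target $L^{p^*,p}$. Chuah, Lang and Yao \cite{CLY}, whose paper is our starting point, proved finite strict singularity of $W_0^mL^{p,s}(\Omega)\to L^{p^*,r}(\Omega)$, $s<r$, on all open sets. For Lebesgue spaces their bound is $b_n\lesssim_\eps n^{-m/d+\eps}$.

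Behind these works lies the question whether finite strict singularity is a general property of non-compact Sobolev embeddings; see the introductions of \cite{LangNekvinda} and \cite{LangMihula}. The known proofs depend on Euclidean cubes or wavelets. They do not reach irregular boundaries without zero boundary values, general weights, or non-Euclidean spaces.

We answer the question for all first order embeddings into $L^q$ with $p<q<\infty$, and we find the exact rate in every non-compact case. No geometry is needed. We use only the following form of the chain rule, in which $\R^N$ carries the $\ell^p$ norm.

\begin{defn*}
Let $(\Omega,\mu)$ be a measure space and $1\le p<\infty$. A \emph{first order Sobolev space with exponent $p$} is a vector space $W$ of measurable functions $\Omega\to\R$, with a seminorm $\|\cdot\|_W$, which has the following property. If $U=(u_1,\dots,u_N)\in W^N$, and $\phi_1,\dots,\phi_M\in C_c^\infty(\R^N\setminus\{0\})$ are $1$-Lipschitz and have pairwise disjoint supports, then $\phi_j\circ U\in W$ and
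\begin{equation}\label{Eqn::Chain}
    \sum_{j=1}^M\|\phi_j\circ U\|_W^p\le\sum_{i=1}^N\|u_i\|_W^p.
\end{equation}
\end{defn*}

Examples are $W^{1,p}(\Omega)$ and $W_0^{1,p}(\Omega)$ on any open set or Riemannian manifold, their weighted, homogeneous and sub-Riemannian versions, the Newtonian spaces on any metric measure space, the fractional spaces $W^{s,p}$ with $0<s<1$, and the spaces of finite $p$-energy on weighted graphs. See Remark~\ref{Rmk::Examples}.

Along with $b_n$ we estimate the larger numbers $\beta_n$, in which spheres of $n$-dimensional subspaces are replaced by compact symmetric sets of {\bf Krasnoselskii genus} at least $n$; see \eqref{Eqn::DefBeta}. Throughout the paper $D\in(1,\infty)$ is defined by
\begin{equation*}
    \frac1D=\frac1p-\frac1q.
\end{equation*}

\begin{thm}\label{Thm::Main}
    Let $1\le p<q<\infty$ and let $W$ be a first order Sobolev space with exponent $p$. Suppose that the natural map $\iota:W\to L^q(\mu)$ is bounded. Then, with constants $c,C>0$ which depend only on $p$ and $q$,
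    \begin{equation}\label{Eqn::Main}
        c\,\alpha(\iota)\,n^{-1/D}\le b_n(\iota)\le\beta_n(\iota)\le C\,\|\iota\|\,n^{-1/D},\qquad n\ge1,
    \end{equation}
    and
    \begin{equation}\label{Eqn::MainLimsup}
        \limsup_{n\to\infty}n^{1/D}\beta_n(\iota)\le C\,\alpha(\iota).
    \end{equation}

    Thus $\iota$ is always finitely strictly singular. Either it is compact and $b_n(\iota)=o(n^{1/q-1/p})$, or it is not compact and $b_n(\iota)\approx n^{1/q-1/p}$.
\end{thm}

So all the causes of non-compactness listed above produce the same rate. For instance, on the cusp $\Omega=\{(x',x_d):|x'|<x_d^\lambda,\ 0<x_d<1\}$, $\lambda\ge1$, the limiting embedding of $W^{1,p}(\Omega)$ has $D=1+\lambda(d-1)>p$ and is not compact (see \cite{MazyaPoborchi}). Its Bernstein numbers therefore have the order $n^{-1/(1+\lambda(d-1))}$.

The numbers $\beta_n$ are submultiplicative, so the theorem can be iterated to higher orders.

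\begin{cor}\label{Cor::Higher}
    Let $1\le p<q<\infty$ and let $\Omega\subseteq\R^d$ be any open set such that $W^{1,p}(\Omega)\hookrightarrow L^q(\Omega)$. If $m\in\Z_+$ and $mp<D$, then
    $b_n\big(W^{m,p}(\Omega)\hookrightarrow L^{\frac{Dp}{D-mp}}(\Omega)\big)=O(n^{-m/D})$.
\end{cor}

The estimate for $\beta_n$ also controls nonlinear spectra. For a potential $V\ge0$, the variational eigenvalues of the $p$-Laplacian associated with $W$ are
\begin{equation*}
    \lambda_n(V):=\inf_\Sigma\,\sup_{u\in\Sigma}\frac{\|u\|_W^p}{\int V|u|^pd\mu},
\end{equation*}
where $\Sigma$ runs over the compact symmetric subsets of the unit sphere of $W$ of genus at least $n$.

\begin{cor}\label{Cor::CLR}
    Under the assumptions of Theorem~\ref{Thm::Main}, for every $0\le V\in L^{D/p}(\mu)$,
    \begin{equation*}
        \#\{n:\lambda_n(V)\le1\}\le C_{p,q}\|\iota\|^D\int_\Omega V^{D/p}d\mu.
    \end{equation*}
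\end{cor}

For Dirichlet forms ($p=2$) this is the theorem that a Sobolev inequality implies the {\bf Cwikel-Lieb-Rozenblum inequality}, due to Li and Yau \cite{LiYau} and Levin and Solomyak \cite{LevinSolomyak}; see also \cite{FLS}. Their proofs use the linear heat semigroup. For $p\ne2$, Weyl type bounds are known on Euclidean domains (see e.g. \cite{Friedlander}), but to our knowledge the implication is new.

The case $p=1$ applies to the {\bf volume spectrum} $(\omega_n(M))_{n\ge1}$, the sequence of min-max values of the area functional which was introduced by Gromov \cite{Gromov}.

\begin{cor}\label{Cor::Volume}
    Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $I(M)$ be the largest constant such that $\Per(A)\ge I(M)\vol(A)^{\frac{d-1}d}$ whenever $\vol(A)\le\frac12\vol(M)$. Then
    \begin{equation*}
        \omega_n(M)\ge c_d\,I(M)\vol(M)^{\frac{d-1}d}\,n^{\frac1d},\qquad n\ge1,
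    \end{equation*}
    where $c_d>0$ depends only on $d$.
\end{cor}

Gromov \cite{Gromov} and Guth \cite{Guth} proved that $\omega_n(M)\approx n^{1/d}$ with constants depending on the metric, and Liokumovich, Marques and Neves \cite{LMN} proved the Weyl law. Hence the power of $n$ is sharp. Corollary~\ref{Cor::Volume} involves neither curvature nor injectivity radius. It is the counterpart for the volume spectrum of the bound of Cheng and Li \cite{ChengLi} for Laplace eigenvalues.

Finally, below the exponent $q$ our method gives approximation by linear operators of finite rank.

\begin{thm}\label{Thm::Approx}
    In addition to the assumptions of Theorem~\ref{Thm::Main}, let $\mu(\Omega)<\infty$, $p\le r<q$ and $r>1$. Then the approximation numbers satisfy
    \begin{equation*}
        a_n\big(W\to L^r(\mu)\big)\le C_{p,q,r}\|\iota\|\Big(\frac{\mu(\Omega)}n\Big)^{\frac1r-\frac1q},\qquad n\ge1.
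    \end{equation*}
\end{thm}

For $r=p$ the rate is $n^{-1/D}$. On a cube, with $D=d$, this is the sharp rate which Birman and Solomyak \cite{BirmanSolomyak} obtained by piecewise polynomial approximation.

The main new step is Proposition~\ref{Prop::Average}: a Sobolev inequality by itself produces averaging operators which approximate as well as mollifiers do in dimension $D$. From these operators we build a quadratic form, and we transfer the problem to that form, where Morse theory is available. We do not treat $q=\infty$, nor the spaces $W^mL^{p,s}$ with $s\neq p$ from \cite{CLY}, and the case $p=r=1$ of Theorem~\ref{Thm::Approx} is left open.

\section{Definitions and Proofs}

All vector spaces are real. A seminormed space is regarded as a normed space by factoring out its null vectors, and $B_X$ is the closed unit ball of $X$. We write $\|\cdot\|_r$ for the norm of $L^r(\mu)$ and $r'$ for the conjugate exponent. Unless stated otherwise, the constants in $\lesssim$ depend only on the exponents.

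Let $T:X\to Y$ be a bounded linear map between normed spaces. Its \textit{Bernstein numbers} and \textit{approximation numbers} are
\begin{equation*}
    b_n(T):=\sup_{\substack{E\subseteq X\\ \dim E=n}}\ \inf_{x\in E,\,\|x\|_X=1}\|Tx\|_Y,\qquad a_n(T):=\inf_{\rank F<n}\|T-F\|.
\end{equation*}
The number $\alpha(T)$ is the infimum of all $a>0$ for which finitely many balls of radius $a$ cover $T(B_X)$.

Let $\Sigma=-\Sigma$ be a compact subset of a normed space with $0\notin\Sigma$. Its \textit{genus} $\gamma(\Sigma)$ is the least $n$ for which there is an odd continuous map $\Sigma\to\R^n\setminus\{0\}$, and $\gamma(\varnothing)=0$. The genus does not decrease under odd continuous maps which omit $0$, it satisfies $\gamma(\Sigma_1\cup\Sigma_2)\le\gamma(\Sigma_1)+\gamma(\Sigma_2)$, and the unit sphere of an $n$-dimensional space has genus $n$. See \cite[Section~II.5]{Struwe}. With the convention $\sup\varnothing=0$, we set
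\begin{equation}\label{Eqn::DefBeta}
    \beta_n(T):=\sup\Big\{\min_{y\in\Sigma}\|y\|_Y:\ \Sigma\subseteq\overline{T(B_X)}\setminus\{0\}\text{ is compact and symmetric},\ \gamma(\Sigma)\ge n\Big\}.
\end{equation}

\begin{lem}\label{Lem::Genus}
    Let $T:X\to Y$ and $S:Y\to Z$ be bounded linear maps.
    \begin{enumerate}[(i)]
        \item\label{Item::Lift} Let $\Sigma\subseteq\overline{T(B_X)}$ be compact and symmetric, and let $\eps>0$. There is an odd continuous map $\Psi:\Sigma\to B_X$, with values in a finite dimensional subspace, such that $\|T\Psi(y)-y\|_Y<\eps$ on $\Sigma$.
        \item\label{Item::Compare} $b_n(T)\le\beta_n(T)$.
        \item\label{Item::Mult} $\beta_{m+n-1}(ST)\le\beta_m(S)\beta_n(T)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For \ref{Item::Lift}, cover $\Sigma$ by finitely many open balls of radius $\eps$ with centers $Tx_i$, $x_i\in B_X$. Let $(\chi_i)$ be a subordinate partition of unity, and put $\Psi(y)=\frac12\sum_i(\chi_i(y)-\chi_i(-y))x_i$.

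    For \ref{Item::Compare}, if $T$ is injective on an $n$-dimensional subspace, the image of its unit sphere has genus $n$.

    For \ref{Item::Mult}, let $a>\beta_n(T)$ and $b>\beta_m(S)$. By \ref{Item::Lift} it suffices to show that $\gamma(\Sigma)\le m+n-2$ for every compact symmetric $\Sigma\subseteq B_X$ on which $\|STx\|>ab$. The part of $\Sigma$ where $\|Tx\|\ge a$ has genus at most $n-1$. The part where $\|Tx\|\le a$ is mapped by $a^{-1}ST$ to points of $S(B_Y)$ of norm greater than $b$, so it has genus at most $m-1$.
\end{proof}

From now on $|z|$ is the $\ell^p$ norm of $z\in\R^N$, and $B(z,t)$ is the corresponding closed ball.

\begin{rmk}\label{Rmk::Examples}
    Let $\phi_j$ be as in \eqref{Eqn::Chain}. At each point at most one gradient $\nabla\phi_j$ is nonzero, and its $\ell^{p'}$ norm is at most $1$. Hence $\sum_j\pm\phi_j$ is $1$-Lipschitz for all signs, and
    \begin{equation*}
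        \sum_j|\phi_j(z)-\phi_j(z')|^p\le|z-z'|^p,\qquad\sum_j|\phi_j(z)|^p\le|z|^p,\qquad\sum_j\Big(\sum_i|\partial_i\phi_j(z)|g_i\Big)^p\le\sum_ig_i^p\quad(g_i\ge0).
    \end{equation*}
    These inequalities give \eqref{Eqn::Chain} when $\|u\|_W^p$ is a sum of terms $\iint|u(x)-u(y)|^pdJ(x,y)$, $\int|u|^pd\mu_0$ and $\int|\nabla u|^pd\mu_1$, with arbitrary measures. Here $|\nabla u|$ may be any seminorm of the differential, or a minimal weak upper gradient. This covers the examples in Section~1. Since $\iota$ need not be injective, trace inequalities are covered as well.
\end{rmk}

Let $W$ be as in Theorem~\ref{Thm::Main}. The case $\iota=0$ is trivial, so after rescaling the seminorm it is enough to prove our estimates, with $\|\iota\|$ replaced by $1$, under the assumption
\begin{equation}\label{Eqn::Sobolev}
    \|u\|_q\le\|u\|_W,\qquad u\in W.
\end{equation}
Both \eqref{Eqn::Chain} and \eqref{Eqn::Sobolev} remain true when $\mu$ is replaced by its restriction to a measurable set.

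We shall use two elementary facts. First, a $1$-Lipschitz function $\psi\ge0$ on $\R^N$ is a locally uniform limit of $1$-Lipschitz functions in $C_c^\infty(\{\psi>0\})$, obtained by mollifying $\min\{(\psi(z)-\eps)_+,(\eps^{-1}-|z|)_+\}$. We call them the \textit{smoothings} of $\psi$. Second, for $\psi\in C_c^\infty(\R\setminus\{0\})$ we have the truncation inequality
\begin{equation}\label{Eqn::Trunc}
    \sum_{l\in\Z}2^{lp}\|\psi(2^{-l}u)\|_W^p\le C_{\psi,p}\|u\|_W^p.
\end{equation}
Indeed, the functions $t\mapsto2^l\psi(2^{-l}t)$ have a common Lipschitz constant and split into finitely many families with disjoint supports, so \eqref{Eqn::Chain} applies.

Our first estimate says that a Sobolev map into $\R^N$ cannot spread the measure $\mu$ too thinly. It is essential that the constant does not depend on $N$.

\begin{lem}\label{Lem::Radius}
    Let $\mu(\Omega)<\infty$, $s>0$ and $U=(u_1,\dots,u_N)\in W^N$. Let $\nu$ be the image of $\mu$ under $U$, and set
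    \begin{equation*}
        R(z):=\inf\{t\ge0:\nu(B(z,t))\ge s\}\in[0,\infty],\qquad\rho(z):=\min\{R(z),|z|\}.
    \end{equation*}
    Then $\int_{\R^N}\rho^pd\nu\lesssim s^{p/D}\sum_i\|u_i\|_W^p$.
\end{lem}
\begin{proof}
    Suppose that the balls $B(z_j,2t_j)$ are pairwise disjoint and do not contain $0$. Applying \eqref{Eqn::Sobolev} and \eqref{Eqn::Chain} to smoothings of $(2t_j-|z-z_j|)_+$, we get
    \begin{equation}\label{Eqn::Packing}
        \sum_jt_j^p\,\nu(B(z_j,t_j))^{p/q}\le\sum_i\|u_i\|_W^p.
    \end{equation}

    We claim that for $\nu$-almost every $z$ with $\rho(z)>0$ there is $t=t(z)\in(0,\rho(z)/20]$ such that
    \begin{equation}\label{Eqn::GoodBall}
        \rho(z)^p\,\nu(B(z,10t))\le2^p10^{D+1}s^{p/D}\,t^p\,\nu(B(z,t))^{p/q}.
    \end{equation}
    Put $\tau_i=10^{-i}\rho(z)/2$ and $w_i=10^{iD}\nu(B(z,\tau_i))/s$. Then $w_0\le1$, because $\tau_0<R(z)$. Suppose that \eqref{Eqn::GoodBall} fails for $t=\tau_i$ for every $i\ge1$. Since $\frac pD+\frac pq=1$, this means that $w_i^{p/q}<w_{i-1}/10$. By induction $w_i\le10^{-(q/p)^i}$ for $i\ge1$, and in particular $\nu(B(z,t))=o(t^N)$ as $t\to0$. The derivative of Lebesgue measure with respect to $\nu$ is finite $\nu$-almost everywhere \cite[Theorem~2.12]{Mattila}, so such points $z$ form a $\nu$-null set. This proves the claim.

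    Fix $L>0$ and consider the points $z\in B(0,L)$ for which $t(z)$ exists. By the $5r$-covering lemma we can choose countably many of them, $z_j$, such that with $t_j=t(z_j)$ the balls $B(z_j,2t_j)$ are disjoint and the balls $B(z_j,10t_j)$ cover all these points. Note that $0\notin B(z_j,2t_j)$, as $\rho(z_j)\le|z_j|$. The function $\rho$ is $1$-Lipschitz, so $\rho\le\frac32\rho(z_j)$ on $B(z_j,10t_j)$. By \eqref{Eqn::GoodBall} and \eqref{Eqn::Packing},
    \begin{equation*}
        \int_{B(0,L)}\rho^pd\nu\le\big(\tfrac32\big)^p\sum_j\rho(z_j)^p\nu(B(z_j,10t_j))\le3^p10^{D+1}s^{p/D}\sum_i\|u_i\|_W^p.
    \end{equation*}
    Letting $L\to\infty$ completes the proof.
\end{proof}

For a finite measure $\mu$ and $s>0$, let $\Ks_s$ be the set of all $k\in L^\infty(\mu\times\mu)$ such that, almost everywhere,
\begin{equation*}
    0\le k(x,y)=k(y,x)\le\frac1s,\qquad\int_\Omega k(x,y)d\mu(y)\le1.
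\end{equation*}
We write $Kf(x)=\int k(x,y)f(y)d\mu(y)$. This operator is a contraction on $L^r(\mu)$ for all $1\le r\le\infty$.

\begin{prop}\label{Prop::Average}
    Let $\mu(\Omega)<\infty$. For every $s>0$ there is a kernel $k\in\Ks_s$ such that
    \begin{equation}\label{Eqn::PseudoPoincare}
        \|u-Ku\|_p\lesssim s^{1/D}\|u\|_W\qquad\text{for all }u\in W.
    \end{equation}
\end{prop}
\begin{proof}
    We first show that there is $C_0=C_0(p,q)$ such that for all $N$ and all $U=(u_1,\dots,u_N)\in W^N$,
    \begin{equation}\label{Eqn::OnAverage}
        \inf_{k\in\Ks_s}\sum_i\|u_i-Ku_i\|_p^p\le C_0s^{p/D}\sum_i\|u_i\|_W^p.
    \end{equation}

    We use the notation of Lemma~\ref{Lem::Radius}. Fix $\eps>0$ and let $Z=\{z:2R(z)<|z|\}$. We select points $z_1,z_2,\ldots\in Z$ as follows. Call $z\in Z$ \textit{available at step $j$} if $|z-z_l|>2R(z)+2R(z_l)$ for all $1\le l<j$. If there are such points, let $z_j$ be one of them with $R(z_j)\le R(z)+\eps$ for every available $z$; otherwise stop. The closed balls $B_j=B(z_j,R(z_j))$ are disjoint and $\nu(B_j)\ge s$, so the process stops after finitely many steps. We also put $z_0=0$.

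    If $z\in Z$ and $j$ is the last step at which $z$ is available, then $|z-z_j|\le2R(z)+2R(z_j)\le4\rho(z)+2\eps$. If $z\notin Z$, then $|z-z_0|\le2\rho(z)$. Hence
    \begin{equation*}
        \min_{j\ge0}|z-z_j|\le4\rho(z)+2\eps,\qquad z\in\R^N.
    \end{equation*}

    Let $A_j$ be the set of all $x\in\Omega$ for which $z_j$ is the selected point nearest to $U(x)$, with ties going to the smallest index. For $j\ge1$ and every $l\ne j$ we have $|z_j-z_l|>2R(z_j)$. Thus $A_j\supseteq U^{-1}(B_j)$ and $\mu(A_j)\ge s$, so that
    $k=\sum_{j\ge1}\mu(A_j)^{-1}\1_{A_j\times A_j}$
    belongs to $\Ks_s$. The function $Kf$ vanishes on $A_0$, and for $j\ge1$ it equals the mean of $f$ on $A_j$. In particular $\|f-Kf\|_{L^p(A_j)}\le2\|f-c\|_{L^p(A_j)}$ for $j\ge1$ and every constant $c$. Therefore
    \begin{equation*}
        \sum_i\|u_i-Ku_i\|_p^p\le2^p\sum_{j\ge0}\int_{A_j}|U-z_j|^pd\mu\le2^p\int(4\rho+2\eps)^pd\nu.
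    \end{equation*}
    Letting $\eps\to0$ and using Lemma~\ref{Lem::Radius} we obtain \eqref{Eqn::OnAverage}.

    The set $\Ks_s$ is convex and weak$^*$ compact. For $u\in W$ the function
    $F_u(k):=\|u-Ku\|_p^p-C_0s^{p/D}\|u\|_W^p$
    is convex and weak$^*$ lower semicontinuous on $\Ks_s$, since $\|u-Ku\|_p$ is the supremum of the continuous affine functions $\int(u-Ku)g\,d\mu$ over $\|g\|_{p'}\le1$. Let $u_1,\dots,u_N\in W$. For $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, the estimate \eqref{Eqn::OnAverage} applied to $(\lambda_i^{1/p}u_i)_i$ gives $\min_k\sum_i\lambda_iF_{u_i}(k)\le0$. By the minimax theorem \cite{Fan},
    \begin{equation*}
        \min_{k\in\Ks_s}\max_iF_{u_i}(k)=\sup_\lambda\min_{k\in\Ks_s}\sum_i\lambda_iF_{u_i}(k)\le0.
    \end{equation*}
    So the compact sets $\{F_u\le0\}$, $u\in W$, have the finite intersection property. Any kernel in their intersection satisfies \eqref{Eqn::PseudoPoincare}.
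\end{proof}

\begin{rmk}
    Estimates of the form \eqref{Eqn::PseudoPoincare} are called pseudo-Poincar\'e inequalities, and they are a standard way to prove Sobolev inequalities; see \cite{BCLS}. Proposition~\ref{Prop::Average} is a converse. The iteration in Lemma~\ref{Lem::Radius} is modeled on the proof that a Sobolev inequality bounds the volume of balls from below \cite{Carron}; here it is run in the target of $U$. Partitioning a space by clustering its image under many functions is familiar from spectral graph theory \cite{LOT}.
\end{rmk}

Next we construct the quadratic form. In the following three lemmas $\mu(\Omega)<\infty$. For $j\in\Z$ let $k_j$ be the kernel given by Proposition~\ref{Prop::Average} for $s=2^{-j}$. For $v\in L^2(\mu)$ set
\begin{equation}\label{Eqn::Qj}
    Q_j(v):=\int(v-K_jv)v\,d\mu=\frac12\iint k_j(x,y)|v(x)-v(y)|^2d\mu(x)d\mu(y)+\int(1-K_j1)v^2d\mu.
\end{equation}
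Since $K_j$ is a self-adjoint contraction on $L^2$, we have $\|v-K_jv\|_2^2\le2Q_j(v)$. We define
\begin{equation*}
    \sigma:=\frac1{2D},\qquad\tq:=\frac2{1-\sigma}>2,\qquad Q(v):=\sum_{j\in\Z}2^{j\sigma}Q_j(v),\qquad H:=\{v\in L^\tq(\mu):Q(v)<\infty\}.
\end{equation*}
The Mazur map $\Ms u:=|u|^{q/\tq}\sgn u$ is an odd continuous map from the unit sphere of $L^q$ to that of $L^\tq$. We estimate it by the truncation method (see \cite{BCLS}).

\begin{lem}\label{Lem::Mazur}
    If $u\in W$ and $\|u\|_q=1$, then $Q(\Ms u)\lesssim\|u\|_W^{1/2}$.
\end{lem}
\begin{proof}
    Fix a smooth function $\chi$ supported in $\{\frac12\le|t|\le2\}$ such that $\sum_{l\in\Z}\chi(2^{-l}t)=1$ for $t\ne0$. Let
    \begin{equation*}
        \psi(t)=\chi(t)|t|^{q/\tq}\sgn t,\qquad f_l=\psi(2^{-l}u),\qquad m_l=\mu\{2^{l-1}<|u|<2^{l+1}\}.
    \end{equation*}
    Then $\Ms u=\sum_l2^{lq/\tq}f_l$, and at each point at most two terms are nonzero. By the second expression in \eqref{Eqn::Qj}, $Q(\Ms u)\le4\sum_l2^{2lq/\tq}Q(f_l)$. By the first expression and \eqref{Eqn::PseudoPoincare},
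    \begin{equation*}
        Q_j(f_l)\le\|f_l\|_{p'}\|f_l-K_jf_l\|_p\lesssim m_l^{1-\frac1p}\min\big\{m_l^{\frac1p},\,2^{-2j\sigma}\|f_l\|_W\big\}.
    \end{equation*}
    Since $\sum_j2^{j\sigma}\min\{A,2^{-2j\sigma}B\}\lesssim\sqrt{AB}$, we get $Q(f_l)\lesssim m_l^{1-\frac1{2p}}\|f_l\|_W^{1/2}$. Now $\frac{2q}\tq=q(1-\frac1{2p})+\frac12$, so H\"older's inequality and \eqref{Eqn::Trunc} give
    \begin{equation*}
        Q(\Ms u)\lesssim\sum_l\big(2^{lq}m_l\big)^{1-\frac1{2p}}\big(2^{lp}\|f_l\|_W^p\big)^{\frac1{2p}}\lesssim\|u\|_q^{q(1-\frac1{2p})}\|u\|_W^{1/2}.\qedhere
    \end{equation*}
\end{proof}

The next proof adapts an argument of Rumin \cite{Rumin}, with $K_j$ in place of spectral projections.

\begin{lem}\label{Lem::Orthonormal}
    We have $\|v\|_\tq^2\lesssim Q(v)$ for $v\in H$. If $v_1,\dots,v_N\in H$ are orthonormal with respect to $Q$, then
    $\big\|\sum_iv_i^2\big\|_{\tq/2}\lesssim N^{1-\sigma}$.
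\end{lem}
\begin{proof}
    Let $v_1,\dots,v_N\in H$ be any functions such that $\|\sum_i\xi_iv_i\|_\tq\le\|\xi\|_{\ell^2}$ for all $\xi\in\R^N$, and put $h=(\sum_iv_i^2)^{1/2}$. For almost every $x$ we have $\|k_j(x,\cdot)\|_{\tq'}\le2^{j/\tq}$. For such $x$, $|\sum_i\xi_iK_jv_i(x)|\le2^{j/\tq}\|\xi\|_{\ell^2}$ for all $\xi$, that is, $(\sum_i|K_jv_i(x)|^2)^{1/2}\le2^{j/\tq}$. By the triangle inequality in $\ell^2$,
    \begin{equation}\label{Eqn::Rumin}
        2\sum_iQ(v_i)\ge\sum_j2^{j\sigma}\int\sum_i|v_i-K_jv_i|^2d\mu\ge\int\sum_j2^{j\sigma}\big(h-2^{j/\tq}\big)_+^2d\mu\gtrsim\int h^\tq d\mu.
    \end{equation}
    In the last step we kept the largest $j$ with $2^{j/\tq}\le h(x)/2$ and used $2+\sigma\tq=\tq$.

    Taking $N=1$ and $\|v_1\|_\tq=1$ in \eqref{Eqn::Rumin} gives $\|v\|_\tq\le C_1Q(v)^{1/2}$ on $H$. If the $v_i$ are orthonormal, then \eqref{Eqn::Rumin} applies to the functions $v_i/C_1$ and yields $\int(\sum_iv_i^2)^{\tq/2}d\mu\lesssim N$.
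\end{proof}

We now bound Morse indices by means of Lemma~\ref{Lem::Orthonormal}. The idea of combining Morse indices with inequalities of Cwikel-Lieb-Rozenblum type goes back to Bahri and Lions \cite{BahriLions} and Tanaka \cite{Tanaka}.

\begin{lem}\label{Lem::Morse}
    Let $\Sigma\subseteq\{v\in H:\|v\|_\tq=1,\ Q(v)\le\Lambda\}$ be symmetric and compact in $L^\tq$. Then $\gamma(\Sigma)\lesssim\Lambda^{1/\sigma}$.
\end{lem}
\begin{proof}
    We may assume $\Sigma\ne\varnothing$, so that $\Lambda\gtrsim1$ by Lemma~\ref{Lem::Orthonormal}. By Lemma~\ref{Lem::Genus}~\ref{Item::Lift} there are a finite dimensional subspace $E\subseteq H$ and an odd continuous map from $\Sigma$ to $\{v\in E:\|v\|_\tq\ge\frac12,\ Q(v)\le\Lambda\}$. Let $S=\{v\in E:Q(v)=1\}$, with its round metric, and let
    \begin{equation*}
        f(v)=\int|v|^\tq d\mu,\qquad\tau=\tfrac14(4\Lambda)^{-\tq/2}.
    \end{equation*}
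    After radial projection we obtain an odd continuous map from $\Sigma$ to $\{v\in S:f(v)\ge4\tau\}$.

    Since $\tq>2$, the function $f$ is $C^2$. If $w$ is a unit tangent vector to $S$ at $v$, then differentiation along the geodesic $v\cos t+w\sin t$ gives
    \begin{equation*}
        \Hess_vf(w,w)=\tq(\tq-1)\int|v|^{\tq-2}w^2d\mu-\tq f(v).
    \end{equation*}
    Suppose that $f(v)\ge\tau$, and that $w_1,\dots,w_N$ are orthonormal tangent vectors with $\Hess_vf(w_i,w_i)\ge-\tau$. Then $f(v)\le\tq\int|v|^{\tq-2}w_i^2d\mu$ for each $i$. Summing over $i$, and using H\"older's inequality and Lemma~\ref{Lem::Orthonormal}, we get $Nf(v)\lesssim f(v)^\sigma N^{1-\sigma}$. Hence $N^\sigma\lesssim\tau^{-2/\tq}\approx\Lambda$. Thus $N\le N_0$ for an integer $N_0\lesssim\Lambda^{1/\sigma}$ which does not depend on $v$.

    The function $f$ descends to the projective space $P=S/\{\pm1\}$. Smooth Morse functions are dense in $C^2(P)$. Choose one, $g$, such that $|g-f|<\tau$ and $\|\Hess g-\Hess f\|<\tau$ everywhere. Let $c\in(2\tau,3\tau)$ be a regular value of $g$ and $Y=\{g\ge c\}$. Then
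    $\{f\ge4\tau\}\subseteq Y\subseteq\{f\ge\tau\}$,
    and by the previous paragraph every critical point of $-g$ in $Y$ has index at most $N_0$. By \cite[\S3]{Milnor}, $Y$ is homotopy equivalent to a CW complex of dimension at most $N_0$. By cellular approximation, the inclusion $Y\to P$ is homotopic to a map into a projective subspace of dimension at most $N_0$. Lifting this homotopy to $S$, we obtain an odd continuous map from the preimage of $Y$ into a sphere of dimension at most $N_0$. Therefore $\gamma(\Sigma)\le N_0+1\lesssim\Lambda^{1/\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}, upper bounds]
    The inequality $b_n\le\beta_n$ is Lemma~\ref{Lem::Genus}~\ref{Item::Compare}. Let $\Sigma\subseteq\overline{\iota(B_W)}$ be compact and symmetric, with $\|u\|_q\ge t>0$ on $\Sigma$. By Lemma~\ref{Lem::Genus}~\ref{Item::Lift} there is an odd continuous $\Psi:\Sigma\to B_W$ with $\|\Psi(u)\|_q\ge t/2$. As $\Psi(\Sigma)$ is compact in $L^q$, we can restrict $\mu$ to a set of finite measure and keep $\|\Psi(u)\|_q\ge t/4$ on $\Sigma$. For the restricted measure, the map
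    \begin{equation*}
        u\mapsto\Ms\big(\Psi(u)/\|\Psi(u)\|_q\big)
    \end{equation*}
    is odd and continuous from $\Sigma$ to the unit sphere of $L^\tq$. By Lemma~\ref{Lem::Mazur} we have $Q\lesssim t^{-1/2}$ on its image. Lemma~\ref{Lem::Morse} gives $\gamma(\Sigma)\lesssim t^{-1/(2\sigma)}=t^{-D}$. This is the last inequality in \eqref{Eqn::Main}.

    To prove \eqref{Eqn::MainLimsup}, let $a>\alpha(\iota)$. Cover $\iota(B_W)$ by finitely many balls of radius $a$ centered at simple functions. The moduli of the centers are bounded by $L\1_{\Omega_0}$ for some $L>0$ and some set $\Omega_0$ of finite measure. For $u\in B_W$ we then have $\|(|u|-L\1_{\Omega_0})_+\|_q\le a$. By Young's inequality there is $A>0$, independent of $u$, such that
    \begin{equation*}
        \|\min\{|u|,L\1_{\Omega_0}\}\|_q\le L^{1-p/q}\|u\|_{L^p(\Omega_0)}^{p/q}\le a+aA\|u\|_{L^p(\Omega_0)}.
    \end{equation*}
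    Let $W'$ be the space $W$ with the seminorm given by $\|u\|_{W'}^p=\|u\|_W^p+A^p\|u\|_{L^p(\Omega_0)}^p$. It satisfies \eqref{Eqn::Chain}, and by homogeneity $\|u\|_q\le2a\|u\|_W+aA\|u\|_{L^p(\Omega_0)}\le3a\|u\|_{W'}$ for all $u$. By the first part, $\beta_n(W'\to L^q)\lesssim an^{-1/D}$.

    If $u\in B_W$ and $\|u\|_{W'}\ge2$, then $1\le A\|u\|_{L^p(\Omega_0)}\le A\mu(\Omega_0)^{1/D}\|u\|_q$. By the first part again, compact symmetric sets of such functions have bounded genus. Hence $\beta_m(W\to W')\le2$ for some $m$. Lemma~\ref{Lem::Genus}~\ref{Item::Mult} gives $\beta_{m+n-1}(\iota)\lesssim an^{-1/D}$ for all $n$, and \eqref{Eqn::MainLimsup} follows.
\end{proof}

\begin{rmk}
    For Lorentz targets with $p<r\le\infty$ we get
    \begin{equation*}
        \beta_n\big(W\to L^{q,r}(\mu)\big)\lesssim\|\iota\|\,n^{-\min(\frac1p-\frac1q,\frac1p-\frac1r)}.
    \end{equation*}
    For $r\ge q$ this follows from $L^q\subseteq L^{q,r}$. For $r<q$, use \eqref{Eqn::Sobolev} and \eqref{Eqn::Trunc} with $\psi=1$ on $\{1\le|t|\le2\}$ to get $\|u\|_{L^{q,p}}\lesssim\|u\|_W$. Then apply $\|u\|_{L^{q,r}}\le\|u\|_{L^{q,p}}^{1-\theta}\|u\|_q^\theta$, where $\frac\theta D=\frac1p-\frac1r$.

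    The truncation inequality \eqref{Eqn::Trunc} alone would not suffice for Theorem~\ref{Thm::Main}. It holds for $W=L^{q,p}(0,1)$, whose embedding into $L^q(0,1)$ is an isomorphism on the span of the Rademacher functions.
\end{rmk}

The proof of Theorem~\ref{Thm::Main} is completed by the following lower bound.

\begin{prop}\label{Prop::Sharp}
    We have $b_n(\iota)\gtrsim\alpha(\iota)\,n^{-1/D}$ for all $n\ge1$.
\end{prop}
\begin{proof}
    Let $0<\delta<\alpha(\iota)$. There is a sequence in $B_W$ whose terms are at mutual distance at least $\delta$ in $L^q$. On a set of finite measure, an operator with bounded kernel is compact from $L^q$ to $L^1$, so $B_W$ is totally bounded in $L^1$ of that set by Proposition~\ref{Prop::Average}. Our sequence vanishes outside a $\sigma$-finite set, hence it has a subsequence which converges almost everywhere. Taking differences we obtain $w_i\in W$ such that
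    \begin{equation*}
        \|w_i\|_W\le2,\qquad\|w_i\|_q\ge\delta,\qquad w_i\to0\text{ almost everywhere}.
    \end{equation*}
    By dominated convergence, $\|\min\{|w_i|,|w_l|\}\|_q\to0$ as $l\to\infty$ for each $i$. After passing to a subsequence, these norms are at most $\frac\delta{4n}$ for $1\le i<l\le2n$.

    Let $U=(w_1,\dots,w_{2n})$, and for $z\in\R^{2n}$ let $\psi_i(z)=\frac12(|z_i|-\max_{l\ne i}|z_l|)_+$. These functions are $1$-Lipschitz, and the open sets $\{\psi_i>0\}$ are disjoint and omit $0$. Since $2\psi_i\circ U=|w_i|-\max_{l\ne i}\min\{|w_i|,|w_l|\}$, we have $\|\psi_i\circ U\|_q\ge\delta/4$. By Fatou's lemma there are smoothings $\phi_i$ of $\psi_i$ such that the functions $f_i=\phi_i\circ U$ satisfy $\|f_i\|_q\ge\delta/5$. At each point at most one $f_i$ is nonzero.

    Call a set $J\subseteq\{1,\dots,2n\}$ \textit{bad} if $\|\sum_{i\in J}\pm f_i\|_W^p>2^{p+1}\#J$ for some choice of signs. Take a maximal family of pairwise disjoint bad sets. Applying \eqref{Eqn::Chain} to the corresponding functions $\sum_{i\in J}\pm\phi_i$, we see that these sets contain at most $n$ indices in total. So, after relabeling, $\{1,\dots,n\}$ has no bad subset. Let $\xi\in\R^n$, and let $\xi_1^*\ge\dots\ge\xi_n^*\ge\xi_{n+1}^*:=0$ be the rearrangement of $(|\xi_i|)_i$. Summation by parts and H\"older's inequality give
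    \begin{equation*}
        \Big\|\sum_{i=1}^n\xi_if_i\Big\|_W\le4\sum_{i=1}^n(\xi_i^*-\xi_{i+1}^*)i^{\frac1p}\le4\sum_{i=1}^n\xi_i^*i^{\frac1p-1}\lesssim n^{\frac1p-\frac1q}\|\xi\|_{\ell^q}.
    \end{equation*}
    On the other hand $\|\sum_{i=1}^n\xi_if_i\|_q\ge\frac\delta5\|\xi\|_{\ell^q}$. The span of $f_1,\dots,f_n$ shows that $b_n(\iota)\gtrsim\delta n^{-1/D}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor::Higher}]
    Here the constants may depend on $\Omega$ and $m$. Let $\frac1{p_i}=\frac1p-\frac iD$ for $0\le i\le m$. We first recall why $W^{1,p_i}(\Omega)\hookrightarrow L^{p_{i+1}}(\Omega)$ for $i<m$. Given $u\in W^{1,p_i}(\Omega)$, let $w=\min\{(|u|-\eps)_+,\eps^{-1}\}$ and $t=p_{i+1}/q\ge1$. The function $w$ is bounded and vanishes outside a set of finite measure, so $w^t\in W^{1,p}(\Omega)$. By H\"older's inequality,
    \begin{equation*}
        \|w\|_{p_{i+1}}^t=\|w^t\|_q\lesssim\|w^{t-1}(w+|\nabla w|)\|_p\lesssim\|w\|_{p_{i+1}}^{t-1}\|u\|_{W^{1,p_i}}.
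    \end{equation*}
    We divide by $\|w\|_{p_{i+1}}^{t-1}$ and let $\eps\to0$.

    Let $\tilde\Omega$ be the disjoint union of copies of $\Omega$, one for each multi-index $\kappa$ of length at most $m-i-1$. The map $u\mapsto(\partial^\kappa u)_\kappa$ is bounded from $W^{m-i,p_i}(\Omega)$ to $W^{1,p_i}(\tilde\Omega)$, and it is an isomorphism of $W^{m-i-1,p_{i+1}}(\Omega)$ onto a subspace of $L^{p_{i+1}}(\tilde\Omega)$. Theorem~\ref{Thm::Main} on $\tilde\Omega$ therefore gives
    \begin{equation*}
        \beta_n\big(W^{m-i,p_i}(\Omega)\hookrightarrow W^{m-i-1,p_{i+1}}(\Omega)\big)\lesssim n^{-1/D}.
    \end{equation*}
    We compose these $m$ embeddings and apply Lemma~\ref{Lem::Genus}~\ref{Item::Compare} and \ref{Item::Mult}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor::CLR}]
    Every set $\Sigma$ in the definition of $\lambda_n(V)$ contains some $u$ with $\|u\|_q\le\beta_n(\iota)$, since either $0\in\iota(\Sigma)$ or $\gamma(\iota(\Sigma))\ge n$. For this $u$, H\"older's inequality gives $\int V|u|^pd\mu\le\|V\|_{D/p}\beta_n(\iota)^p$. Hence $\lambda_n(V)\le1$ implies $1\lesssim\|V\|_{D/p}\|\iota\|^pn^{-p/D}$, which is the assertion.
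\end{proof}

We recall the definition of the volume spectrum; see \cite{LMN} and \cite[Section~5]{MarquesNeves}. Let $\mathcal Z$ be the space of mod $2$ boundaries $\partial A$ of sets $A\subseteq M$ of finite perimeter, with the flat topology. These sets, with the $L^1$ topology, form a double cover of $\mathcal Z$ whose involution is $A\mapsto M\setminus A$. Let $\bar\lambda\in H^1(\mathcal Z;\Z_2)$ be the class of this cover. An \textit{$n$-sweepout} is a continuous map $\Phi$ from a finite complex $Y$ to $\mathcal Z$ with $(\Phi^*\bar\lambda)^n\ne0$. The number $\omega_n(M)$ is the infimum of $\sup\{\Per(A):\partial A\in\Phi(Y)\}$ over the $n$-sweepouts without concentration of mass. We shall not use the last restriction.

\begin{proof}[Proof of Corollary~\ref{Cor::Volume}]
    By scaling we may assume $\vol(M)=1$. Write $I=I(M)$. Take $p=1$, $q=\frac d{d-1}$ and $W=C^\infty(M)$ with $\|u\|_W=\|\nabla u\|_1+I\|u\|_1$. Let $c$ be a median of $u$, so that $|c|\le2\|u\|_1$. The coarea formula, applied to $(u-c)_\pm$, gives $I\|u-c\|_q\le\|\nabla u\|_1$. Hence $\|\iota\|\le2/I$.

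    Let $\Phi:Y\to\mathcal Z$ be an $n$-sweepout whose elements have perimeter at most $L$, and let
    \begin{equation*}
        \Sigma=\{\1_A-\1_{M\setminus A}:\partial A\in\Phi(Y)\}\subset L^q(M).
    \end{equation*}
    This set is the image of the induced double cover $\tilde Y$ of $Y$ under an equivariant continuous map, so it is compact and symmetric. If $\gamma(\Sigma)\le n$, there would be an equivariant map $\tilde Y\to S^{n-1}$. Then $\Phi^*\bar\lambda$ would be pulled back from $\R P^{n-1}$, and its $n$-th power would vanish. So $\gamma(\Sigma)\ge n+1\ge2$. In particular the odd function $u\mapsto\int u$ has a zero on $\Sigma$. The corresponding set has volume $\frac12$, and therefore $L\ge I/2$.

    Each $u=\1_A-\1_{M\setminus A}\in\Sigma$ has $\|u\|_q=1$. It is an $L^q$ limit of smooth functions whose norms in $W$ tend to $2\Per(A)+I\le4L$. Thus $\frac1{4L}\Sigma\subseteq\overline{\iota(B_W)}$, and Theorem~\ref{Thm::Main} gives $\frac1{4L}\le\beta_{n+1}(\iota)\lesssim I^{-1}n^{-1/d}$.
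\end{proof}

For Theorem~\ref{Thm::Approx} we must replace the averaging operators by operators of small rank. We do this by random sampling, outside a small exceptional set. The use of Grothendieck's theorem to locate that set is borrowed from the theory of sparse random matrices; see \cite{LLV}.

\begin{lem}\label{Lem::Sampling}
    Let $1<r<\infty$, $\theta=\min\{\frac1r,\frac1{r'}\}$, $0<s\le\mu(\Omega)<\infty$, $k\in\Ks_s$ and $0<\eta<1$. There are a measurable set $G\subseteq\Omega$ and an operator $F$ on $L^r(\mu)$ such that
    \begin{equation*}
        \mu(\Omega\setminus G)\le36\eta\,\mu(\Omega),\qquad\rank F\le2\eta^{-6}\mu(\Omega)/s,\qquad\|\1_GK^2-F\|_{L^r\to L^r}\lesssim\eta^\theta.
    \end{equation*}
\end{lem}
\begin{proof}
    After rescaling $\mu$, $k$ and $s$ we have $\mu(\Omega)=1$. Averaging $k$ over the products of the cells of a finite partition of $\Omega$ preserves the class $\Ks_s$. For a suitable partition it changes $k$ arbitrarily little in $L^{1/\theta}(\mu\times\mu)$, and hence it changes $K$ arbitrarily little as an operator on $L^r$. The new operator factors through the conditional expectation of the partition. So we may assume that $\Omega$ is a finite set whose points have positive mass.

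    Let $M=\lceil\eta^{-6}/s\rceil$, let $y_1,\dots,y_M$ be independent random points with law $\mu$, and put
    \begin{equation*}
        Tf=\frac1M\sum_{i=1}^MKf(y_i)\,k(\cdot,y_i),\qquad E=T-K^2.
    \end{equation*}
    The operator $T$ has a nonnegative symmetric kernel, and $\langle Ef,f\rangle=\frac1M\sum_i(Kf(y_i))^2-\int(Kf)^2d\mu$. Let $\epsilon_i$ be independent random signs. We use symmetrization, and then the contraction principle \cite[Theorem~4.12]{LedouxTalagrand} for the $2$-Lipschitz function $t^2$ on $[-1,1]$:
    \begin{align*}
        \mathbb E\sup_{|f|\le1}|\langle Ef,f\rangle|&\le2\,\mathbb E\sup_{|f|\le1}\Big|\frac1M\sum_i\epsilon_i(Kf(y_i))^2\Big|\le8\,\mathbb E\sup_{|f|\le1}\Big|\frac1M\sum_i\epsilon_iKf(y_i)\Big|
        \\
        &=8\,\mathbb E\Big\|\frac1M\sum_i\epsilon_ik(\cdot,y_i)\Big\|_1\le\frac{8\|k\|_{L^2(\mu\times\mu)}}{\sqrt M}\le\frac8{\sqrt{sM}}\le8\eta^3.
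    \end{align*}
    By polarization we can fix the points $y_i$ so that $\|E\|_{L^\infty\to L^1}\le16\eta^3$. By Grothendieck's factorization theorem \cite[Section~2]{Pisier} there are probability densities $h_1,h_2$ such that
    \begin{equation*}
        |\langle Ef,g\rangle|\lesssim\eta^3\|f\|_{L^2(h_1d\mu)}\|g\|_{L^2(h_2d\mu)}\qquad\text{for all }f,g.
    \end{equation*}

    Let $G'=\{h_1\le\eta^{-2},\ h_2\le\eta^{-2},\ T1\le2\}$. Since $K^21\le1$, Chebyshev's inequality gives $\mu(\Omega\setminus G')\le2\eta^2+16\eta^3\le18\eta^2$. The symmetric operator $\1_{G'}E\1_{G'}$ has norm $\lesssim\eta$ on $L^2$, and norm at most $3$ on $L^\infty$ and on $L^1$. By interpolation its norm on $L^r$ is $\lesssim\eta^{2\theta}$.

    Finally let $G=G'\cap\{K^2\1_{\Omega\setminus G'}\le\eta\}$. Then $\mu(\Omega\setminus G)\le18\eta^2+18\eta\le36\eta$. The operator $\1_GK^2\1_{\Omega\setminus G'}$ has norm at most $\eta$ on $L^\infty$ and at most $1$ on $L^1$, hence at most $\eta^{1/r'}$ on $L^r$. We take $F=\1_GT\1_{G'}$, so that $\1_GK^2-F=\1_GK^2\1_{\Omega\setminus G'}-\1_GE\1_{G'}$.
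\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Approx}]
    By scaling we may assume $\mu(\Omega)=1$ and \eqref{Eqn::Sobolev}. Put $\kappa=\frac1r-\frac1q$. Let $\Omega'\subseteq\Omega$ be measurable, and let $K$ be given by Proposition~\ref{Prop::Average} for the restriction of $\mu$ to $\Omega'$ and some $s>0$. For $u\in B_W$ the function $u-K^2u=(1+K)(u-Ku)$ has norm $\lesssim s^{1/D}$ in $L^p(\Omega')$, and norm at most $2$ in $L^q(\Omega')$. By H\"older's inequality,
    \begin{equation}\label{Eqn::PseudoPoincareLr}
        \|u-K^2u\|_{L^r(\Omega')}\lesssim s^\kappa\|u\|_W,\qquad u\in W.
    \end{equation}

    Let $s_j=2^{-j}/n$ and $\eta_j=2^{-j}\eta$, where $\eta=\eta(r)\le\frac1{72}$ is fixed below. Start with $\Omega_0=\Omega$. As long as $\mu(\Omega_j)\ge s_j$, take the operator $K_{(j)}$ from \eqref{Eqn::PseudoPoincareLr} for $\Omega_j$ and $s_j$. Apply Lemma~\ref{Lem::Sampling} to it, with $\eta_j$, to get $G_j\subseteq\Omega_j$ and $F_j$, and put $\Omega_{j+1}=\Omega_j\setminus G_j$. Then $\mu(\Omega_j)\le2^{-j(j+1)/2}$, so the process stops at some $J$ with $\mu(\Omega_J)<s_J$.

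    We regard all these operators as acting on $L^r(\Omega)$, by restriction and extension by zero. Set
    \begin{equation*}
        F=\sum_{j<J}F_j,\qquad R=\sum_{j<J}\big(\1_{G_j}K_{(j)}^2-F_j\big),\qquad Au=\1_{\Omega_J}u+\sum_{j<J}\1_{G_j}\big(u-K_{(j)}^2u\big).
    \end{equation*}
    Then $u=Au+Fu+Ru$. We have $\|R\|_{L^r\to L^r}\lesssim\sum_j\eta_j^\theta\lesssim\eta^\theta$, and we fix $\eta$ so that this norm is at most $\frac12$. Next,
    \begin{equation*}
        \rank F\le2\eta^{-6}n\sum_{j\ge0}2^{7j-j(j+1)/2}\lesssim n,\qquad\|Au\|_r\lesssim\sum_{j\le J}s_j^\kappa\|u\|_W\lesssim n^{-\kappa}\|u\|_W,
    \end{equation*}
    where we used \eqref{Eqn::PseudoPoincareLr} and $\|\1_{\Omega_J}u\|_r\le s_J^\kappa\|u\|_q$. Since
    \begin{equation*}
        u-(1-R)^{-1}Fu=(1-R)^{-1}Au,
    \end{equation*}
    there is an integer $C$, independent of $n$, such that $a_{Cn}(W\to L^r)\lesssim n^{-\kappa}$ for all $n\ge1$. The approximation numbers are non-increasing and at most $1$, so the theorem follows.
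\end{proof}

\end{document}
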